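\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\mcr}[1]{\mathscr{#1}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\len}{length}

\begin{document}

\title[The range of Kikuta--Takahashi's conjecture]{Entropy at large volume and the range of Kikuta--Takahashi's conjecture}
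\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kikuta and Takahashi conjectured that the categorical entropy of an autoequivalence is the logarithm of its spectral radius on the numerical Grothendieck group. This is true on some smooth projective varieties and false on others.

We prove that on a variety without $K$-trivial fibrations, for instance one of general type, the conjecture holds if and only if all autoequivalences are standard. We also prove that it fails on every strict Calabi--Yau manifold, including the quintic threefold, and on every variety with $c_1=0$ that is not an \'etale quotient of an abelian variety. In these cases the failure cannot be repaired: no finite dimensional representation of the autoequivalence group computes the entropy. As consequences, we decide the conjecture for all varieties of Picard number one, and we disprove it for all varieties of dimension at least two that carry a spherical object.
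\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{DHKK} Dimitrov, Haiden, Katzarkov and Kontsevich attached to an endofunctor $\Phi$ of a triangulated category its {\it categorical entropy} $h_0(\Phi)$, which measures how fast the iterates of $\Phi$ complicate a generator. Let $X$ be a smooth complex projective variety. By analogy with the theorem of Gromov and Yomdin, Kikuta and Takahashi \cite{KT} conjectured that every autoequivalence $\Phi$ of $D^b(X)$ satisfies
\begin{equation}\label{eq:KT}
h_0(\Phi)=\log\rho([\Phi]),
\end{equation}
where $\rho([\Phi])$ is the spectral radius of $\Phi$ on $K_{\mathrm{num}}(X)$. We say that {\it the conjecture holds for $X$} if \eqref{eq:KT} is true for all $\Phi\in\Aut D^b(X)$. The inequality $\geq$ is always true, see \cite{KST}.

The conjecture holds for curves \cite{Kik}, when $\pm K_X$ is ample \cite{KT}, for bielliptic surfaces \cite{Yos25}, for abelian varieties \cite{Yoshioka}, \cite{Yos26b}, \cite{Fan26}, and more generally when the Albanese morphism is finite \cite{Yos26b}. It fails for even dimensional Calabi--Yau hypersurfaces \cite{Fan18}, K3 surfaces \cite{Ouc}, surfaces with a $(-2)$-curve \cite{Mat}, and hyperk\"ahler and Enriques manifolds \cite{Yos25}, \cite{Yos26a}.

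Odd dimension is more delicate, because there a spherical twist does not act on $K_{\mathrm{num}}(X)$ as a reflection. For example, the autoequivalence of \cite{Fan18} does satisfy \eqref{eq:KT} on the quintic threefold. The first odd dimensional counterexamples, certain hypersurfaces in $\mb{P}^n\times\mb{P}^m$, were found by Barbacovi and Kim \cite{BK}, who computed the entropy of the composition of two spherical twists.

These results leave two questions. For which varieties does the conjecture hold (see \cite[\S 0.1]{Yos26a})? And when it fails, is this only because $K_{\mathrm{num}}(X)$ is the wrong vector space? Our first theorem addresses both questions for Calabi--Yau varieties. We call $X$ {\it strict Calabi--Yau} if $d=\dim X\geq 2$, $\omega_X\simeq\OO_X$ and $H^i(\OO_X)=0$ for $0<i<d$.

\begin{thm}\label{thm:A}
Assume that $X$ is strict Calabi--Yau, or that $K_X$ is numerically trivial and $X$ is not a finite \'etale quotient of an abelian variety. Then there is no finite dimensional complex representation $R$ of $\Aut D^b(X)$ such that
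\[
h_0(\Phi)=\log\rho(R(\Phi))\qquad\text{for all }\Phi\in\Aut D^b(X).
\]
In particular, the conjecture fails for $X$.
\end{thm}

Together with \cite{Yos26b}, \cite{Fan26}, this shows that a variety with $c_1=0$ has a finite \'etale cover satisfying the conjecture exactly when it has one that is an abelian variety.

The next two theorems apply to varieties whose autoequivalences are not known. Recall that an autoequivalence is {\it standard} if it is a composition of a shift, an automorphism and the tensor product with a line bundle.

\begin{thm}\label{thm:B}
Assume that there is an equivalence $D^b(X')\to D^b(X)$ that sends some, but not all, skyscraper sheaves to shifts of skyscraper sheaves. Then the conjecture fails for $X$.
\end{thm}

By \cite{Bri}, this applies to every threefold that admits a flop. By a {\it $K$-trivial fibration} we mean a surjective morphism from $X$ to a normal projective variety, possibly a point, whose fibres are connected and all of the same positive dimension, and such that $K_X$ is numerically trivial on each fibre. There is no such fibration if $K_X$ or $-K_X$ is big.

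\begin{thm}\label{thm:C}
Assume that $X$ has no $K$-trivial fibration. Then the conjecture holds for $X$ if and only if every autoequivalence of $D^b(X)$ is standard.
\end{thm}

\begin{cor}\label{cor:D}
\leavevmode
\begin{enumerate}
\item If $\dim X\geq 2$ and $D^b(X)$ contains a spherical object, then the conjecture fails for $X$.
\item If $X$ has Picard number one, then the conjecture holds for $X$ if and only if $K_X$ is ample, $-K_X$ is ample, or $X$ is an abelian variety.
\end{enumerate}
\end{cor}

In Proposition \ref{prop:fibration} we also disprove the conjecture for flat fibrations in strict Calabi--Yau manifolds. We do not obtain a classification of all varieties. The cases left open have a $K$-trivial fibration, and they include many elliptic fibrations and many \'etale quotients of abelian varieties.

As in \cite{Fan18}, \cite{Ouc} and \cite{Yos26a}, our counterexamples are compositions of given autoequivalences with line bundles. The new tool is an asymptotic Riemann--Roch formula for the {\it total} dimension of cohomology, whose error term is uniform over all complexes (Lemma \ref{lem:RR}). Because of this uniformity, we can use the invariant cone argument of hyperbolic dynamics to control all iterates of a functor without computing them. Theorem \ref{thm:A} then follows by showing that the leading coefficient of the growth rate is piecewise polynomial in the exponents, with arbitrarily many pieces. Theorems \ref{thm:B} and \ref{thm:C} follow from Theorem \ref{thm:excess}: the entropy detects the largest fibre of the support of a Fourier--Mukai kernel, while the spectral radius only detects the dimension of the support.

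\section{Entropy and high powers of a line bundle}

Throughout, $X$ is a smooth connected complex projective variety of dimension $d$, all functors are derived, and points are closed. We fix a very ample line bundle $L$, and we also write $L$ for the functor $-\otimes L$. By \cite{Orl}, $G=\bigoplus_{i=0}^dL^i$ and $G^\vee$ are split-generators of $D^b(X)$. The letter $C$ denotes positive constants. They may depend on $X$, $L$ and finitely many fixed autoequivalences, but never on objects, points, or the integer $N$.

\subsection{The size of a complex}

For $A,E\in D^b(X)$ set
\[
|E|=\sum_i\dim H^i(X,E),\qquad (A,E)=\dim\Hom^\bullet(A,E)=|A^\vee\otimes E|,\qquad s(E)=|G\otimes E|.
\]
These functions are invariant under shifts, additive on direct sums and subadditive on distinguished triangles. By \cite[Theorem 2.6]{DHKK} we have
\begin{equation}\label{eq:entropy}
h_0(\Phi)=\lim_{n\to\infty}\frac1n\log s(\Phi^nG)\ \geq\ \limsup_{n\to\infty}\frac1n\log s(\Phi^nE)
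\end{equation}
for every $E$, and either copy of $G$ in the limit may be replaced by any other split-generator. The reader can take this as the definition of $h_0$.

\begin{lem}\label{lem:size}
Let $\Phi$ be an autoequivalence. For all $A,E\in D^b(X)$ we have
\[
s(A\otimes E)\leq Cs(A)s(E),\qquad s(\Phi E)\leq Cs(E),\qquad s((\Phi E)^\vee)\leq Cs(E^\vee).
\]
\end{lem}

\begin{proof}
We have $s(A\otimes E)=|(A\boxtimes E)\otimes\Delta_*G|$, and $\Delta_*G$ is split-generated by $G\boxtimes G$. So the first inequality follows from the K\"unneth formula. For the other two, write $s(\Phi E)=(\Phi^{-1}(G^\vee),E)$ and $s((\Phi E)^\vee)=(E,\Phi^{-1}G)$, and use that $G^\vee$ and $G$ are split-generators.
\end{proof}

\subsection{A uniform Riemann--Roch estimate}

If $F\in D^b(X)$ has support of dimension at most $e$, set
\[
\mu_e(F)=\sum_Z\deg_L(Z)\sum_i\len\ca{H}^i(F)_{\eta_Z},
\]
where $Z$ runs over the irreducible subvarieties of dimension $e$ and $\eta_Z$ is the generic point. Notice that this sum has no signs.

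\begin{lem}\label{lem:RR}
Let $0\leq e\leq d$. For all $F$ with $\dim\supp F\leq e$ and all $N\geq1$ we have $\mu_e(F)\leq Cs(F)$ and
\[
\left|\,|F\otimes L^N|-\binom{N+e}{e}\mu_e(F)\right|\leq CN^{e-1}s(F).
\]
\end{lem}

\begin{proof}
Choose $e+1$ sections of $L$ with no common zero on $\supp F$. They define a morphism $\varphi$ from a neighbourhood of $\supp F$ to $\mb{P}^e$, which is finite on $\supp F$. Put $F'=\varphi_*F$. Then $|F'(i)|=|F\otimes L^i|$, and the ranks of the sheaves $\ca{H}^i(F')=\varphi_*\ca{H}^i(F)$ add up to $\mu_e(F)$. Arguing on $\mb{P}^e$ as in Lemma \ref{lem:size}, we get
\begin{equation}\label{eq:Pe}
|F'\otimes J|\leq Cs(F)\sum_{j=0}^e|J(-j)|\qquad\text{for all }J\in D^b(\mb{P}^e),
\end{equation}
with $C$ depending only on $e$. Taking for $J$ a general skyscraper sheaf gives the first claim.

Let $\Sigma\subset\mb{P}^e$ consist of $\binom{N+e}{e}$ general points. Then all $\ca{H}^i(F')$ are locally free near $\Sigma$, so $|F'\otimes\OO_\Sigma|=\binom{N+e}{e}\mu_e(F)$. Moreover, no nonzero form of degree at most $N$ vanishes on $\Sigma$. Hence $J=I_\Sigma(N)$ satisfies
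\[
|J(-j)|=\binom{N+e}{e}-\binom{N+e-j}{e}\leq CN^{e-1}\qquad(0\leq j\leq e).
\]
We conclude by \eqref{eq:Pe} and the triangle $F'\otimes J\to F'(N)\to F'\otimes\OO_\Sigma$.
\end{proof}

\subsection{Categorical entropy at large volume}

Set $r(E)=\sum_i\rk\ca{H}^i(E)$. For a general point $x$ we have $r(E)=(\OO_x,E)=(E,\OO_x)$. Moreover, $r(A\otimes E)=r(A)r(E)$.

\begin{dfn}
The {\it total rank} $p(W)$ of an autoequivalence $W$ is the sum of the ranks of the cohomology sheaves of its Fourier--Mukai kernel. Equivalently, $p(W)=(\OO_y,W\OO_x)$ for general $(x,y)\in X\times X$.
\end{dfn}

\begin{prop}\label{prop:volume}
Let $W_1,\dots,W_m$ be autoequivalences with $p(W_i)\geq1$. Then, as $N\to+\infty$,
\[
\exp h_0(W_1L^N\cdots W_mL^N)\sim\prod_{i=1}^m\left(p(W_i)\frac{\deg_L(X)}{d!}N^d\right).
\]
\end{prop}

\begin{proof}
Put $\kappa=\deg_L(X)\binom{N+d}{d}$. Let $W$ be one of the $W_i$, let $E$ be any object, and set $E'=W(E\otimes L^N)$. For general $y$, the object $A=(W^{-1}\OO_y)^\vee$ satisfies $r(A)=p(W)$ and $r(E')=|A\otimes E\otimes L^N|$. By Lemma \ref{lem:size} we have $s(A\otimes E)\leq Cs(E)$ and $s(E')\leq C|G\otimes E\otimes L^N|$. Hence Lemma \ref{lem:RR} with $e=d$ gives a constant $C\geq1$ such that
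\[
|r(E')-p(W)\kappa\, r(E)|\leq C\kappa\frac{s(E)}{N},\qquad s(E')\leq C\kappa\left(r(E)+\frac{s(E)}{N}\right).
\]

Fix $M\geq\max\{4C,s(G)/r(G)\}$ and let $N\geq2CM$. If $s(E)\leq Mr(E)$, then $r(E')\geq\kappa r(E)/2$, and so
\[
s(E')\leq2C\kappa\, r(E)\leq Mr(E').
\]
Thus the condition $s\leq Mr$ holds for $G$ and is preserved by each $W_iL^N$. On objects satisfying it, $W_iL^N$ multiplies $r$ by a factor lying between $(p(W_i)-CM/N)\kappa$ and $(p(W_i)+CM/N)\kappa$. On such objects $r$ and $s$ are comparable, because $r\leq Cs$ by Lemma \ref{lem:RR}. The claim now follows from \eqref{eq:entropy}.
\end{proof}

The corresponding statement for the spectral radius is linear algebra. Write $W^H$ for the action of $W$ on $H^\bullet(X,\mb{C})$. Since $K_{\mathrm{num}}(X)_{\mb{C}}$ is a subquotient of this representation, we have $\rho([W])\leq\rho(W^H)$.

\begin{lem}\label{lem:numerical}
Assume that the Mukai vector of the kernel of $W_i$ lies in $H^{\geq2(d-f)}(X\times X)$ for $i=1,\dots,m$. This is the case if the supports of the kernels have dimension at most $d+f$. Let $w_i$ be the operator on $H^\bullet(X,\mb{C})$ defined by the component of degree $2(d-f)$. Then
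\[
\lim_{N\to+\infty}N^{-mf}\rho\big((W_1L^N\cdots W_mL^N)^H\big)=\rho(w_1L^H\cdots w_mL^H).
\]
\end{lem}

\begin{proof}
Let $\sigma_N$ act on $H^k(X,\mb{C})$ as multiplication by $N^{k/2}$. Then $\sigma_N^{-1}(L^N)^H\sigma_N=L^H$. Conjugation by $\sigma_N$ multiplies the operator defined by a class in $H^{2j}(X\times X)$ by $N^{d-j}$. Hence $N^{-f}\sigma_N^{-1}W_i^H\sigma_N$ converges to $w_i$, and we conclude by continuity of the spectral radius.
\end{proof}

\section{Composition of twists around line bundles}\label{sec:twists}

In this section $Y$ is a strict Calabi--Yau or a projective irreducible hyperk\"ahler manifold of dimension $d$, and $L$ is very ample on $Y$. Set $R_n=H^0(L^n)$ and $\chi(n)=\chi(L^n)$. Then $\chi(-n)=(-1)^d\chi(n)$. For $n>0$, Kodaira vanishing shows that $L^n$ has only $H^0$, of dimension $\chi(n)\geq d+1$, and that $L^{-n}$ has only $H^d=R_n^*$.

We define an autoequivalence $T$ as follows.
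\begin{itemize}
\item If $Y$ is strict Calabi--Yau, then $T=T_{\OO_Y}[-1]$ is the shifted spherical twist \cite{ST}. Its kernel is the ideal sheaf $I_\Delta$ of the diagonal.
\item Otherwise $T$ is the $\mb{P}$-twist around $\OO_Y$ \cite{HT}. Its kernel is $\cone(\cone(\OO[-2]\to\OO)\to\OO_\Delta)$, whose nonzero cohomology sheaves are $\ca{H}^{-1}=I_\Delta$ and $\ca{H}^0=\OO_{Y\times Y}$.
\end{itemize}
In both cases the kernel is determined by $Y$ up to isomorphism. A word in $T$ and $L$ is a composition of twists around powers of $L$, up to a shift and a power of $L$.

\subsection{A total rank that is not polynomial}

We call a subset of $\mb{Z}^\nu$ {\it large} if it contains translates of $\{0,\dots,l\}^\nu$ for all $l$.

\begin{prop}\label{prop:kink}
Set
\[
W(\mathbf{a})=
\begin{cases}
TL^aT, & \mathbf{a}=a\in\mb{Z},\quad\text{if $d$ is even},\\
TL^aTL^bTL^cT, & \mathbf{a}=(a,b,c)\in\mb{Z}^3,\quad\text{if $d$ is odd}.
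\end{cases}
\]
There are large sets $\Omega_+,\Omega_-$ and polynomials $P_+,P_-$, with $P_+/P_-$ non-constant, such that $p(W(\mathbf{a}))=P_\pm(\mathbf{a})\geq1$ for $\mathbf{a}\in\Omega_\pm$.
\end{prop}

\begin{proof}
Let $x\neq y$ be points. We will compute $(\OO_y,W(\mathbf{a})\OO_x)$. If $S$ is a set of one or two points and $n>0$, then $I_S(n)=I_S\otimes L^n$ has only $H^0$, of dimension $\chi(n)-\#S$. If $n<0$, its nonzero cohomology groups are $H^1=L^n|_S$ and $H^d=R_{-n}^*$.

\smallskip
{\it Even dimension.} Let $\Omega_\pm=\{\pm a\geq1\}$. If $Y$ is strict Calabi--Yau, the number we want is $|I_{x,y}(a)|$, which equals $\chi(a)\mp2$ on $\Omega_\pm$.

For the $\mb{P}$-twist it is $|J_y\otimes J_x\otimes L^a|$, where $J_z$ is a complex with cohomology sheaves $I_z$ in degree $-1$ and $\OO_Y$ in degree $0$. The cohomology sheaves of $J_y\otimes J_x$ are $I_{x,y}$, $I_x\oplus I_y$ and $\OO_Y$, in degrees $-2$, $-1$ and $0$. The hypercohomology spectral sequence degenerates. Indeed, for $a>0$ only $H^0$ occurs. For $a<0$ the only possible differential is $H^1((I_x\oplus I_y)(a))\to H^3(I_{x,y}(a))$, and its target vanishes as $d$ is even. Hence $P_\pm=4\chi(a)\mp4$.

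\smallskip
{\it Odd dimension.} Here $Y$ is strict Calabi--Yau and $d\geq3$. Put $n=a+b+c$ and
\[
\Omega_\pm=\{a>0,\ c>0,\ a+b<0,\ b+c<0,\ \pm n>0\}.
\]
These are the integer points of open cones containing $(2,-3,2)$ and $(1,-3,1)$ respectively, so they are large. We must compute the total dimension of the cohomology of
\[
\big(I_y(a)\boxtimes L^b\boxtimes I_x(c)\big)\otimes p_{12}^*I_\Delta\otimes p_{23}^*I_\Delta
\]
on $Y^3$. Replace both copies of $I_\Delta$ by $[\OO\to\OO_\Delta]$, and set $U=H^0(I_y(a))$ and $V=H^0(I_x(c))$. We get a spectral sequence whose first page has columns $0,1,2$ and the following three rows:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{r|ccccc}
d & U\otimes R_{-b}^*\otimes V & \to & (R_{-a-b}^*\otimes V)\oplus(U\otimes R_{-b-c}^*) & \to & R_{-n}^*\\
1 & 0 & \to & (L^{a+b}|_y\otimes V)\oplus(U\otimes L^{b+c}|_x) & \to & H^1(I_{x,y}(n))\\
0 & 0 & \to & 0 & \to & H^0(I_{x,y}(n)).
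\end{array}
\]
The maps are cup products, up to sign.

The dual of row $d$ is
\[
R_{-n}\to\Hom(V,R_{-a-b})\oplus\Hom(U,R_{-b-c})\to\Hom(U\otimes V,R_{-b}).
\]
The first map is given by multiplication, so it is injective. The second sends $(\phi,\psi)$ to $u\otimes v\mapsto u\phi(v)-\psi(u)v$. If $(\phi,\psi)$ is in its kernel, then $\phi(v)/v=\psi(u)/u$ is a rational section of $L^{-n}$ that does not depend on $u,v\neq0$. The base loci of $V$ and $U$ are $\{x\}$ and $\{y\}$, which are disjoint, so this section is regular. Thus the dual row is exact in the middle, and row $d$ has cohomology only in column $0$.

The map in row $1$ is surjective. For $n>0$ its target is zero. For $n<0$ its target is $L^n|_y\oplus L^n|_x$, and the map evaluates $V$ at $y$ and $U$ at $x$.

The only possible higher differential goes from column $0$ of row $d$ to column $2$ of row $d-1$, which is zero since $d\geq3$. Adding up dimensions, for either sign of $n$ we find $F+\chi(|n|)$, where
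\[
F=\alpha\gamma\,\chi(-b)-\gamma\,\chi(-a-b)-\alpha\,\chi(-b-c)+\alpha+\gamma-2,
\]
with $\alpha=\dim U=\chi(a)-1$ and $\gamma=\dim V=\chi(c)-1$. The term $\chi(|n|)$ comes from row $0$ if $n>0$ and from row $d$ if $n<0$. As $\chi$ is an odd function, $P_\pm=F\pm\chi(a+b+c)$. These values are positive on $\Omega_\pm$, since row $1$ contributes at least $\alpha+\gamma-2$.

\smallskip
In every case $P_+$ and $P_-$ are distinct and have the same part of top degree, so their ratio is not constant.
\end{proof}

\subsection{Entropy is not a spectral radius}

\begin{thm}\label{thm:nonlinear}
Let $k\geq1$ be an integer, and let $\mathsf{F}$ be the free group on two letters $\tau,\lambda$. There is no finite dimensional complex representation $R$ of $\mathsf{F}$ such that $k\,h_0(w(T,L))=\log\rho(R(w))$ for all $w\in\mathsf{F}$.
\end{thm}

\begin{proof}
By an exponential polynomial on $\mb{Z}^\nu$ we mean a finite sum of products of a polynomial and a character. In each variable, such a function satisfies a linear recurrence with constant coefficients that can be solved both forwards and backwards. Hence it is zero if it vanishes on a large set.

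Suppose that $R$ exists. Put $R'=R\otimes\overline{R}$ and $D=\dim R'$. Then $\exp(2k\,h_0(w(T,L)))$ is both the spectral radius and an eigenvalue of $R'(w)$. Since $h_0(L^{\pm1})=0$, the eigenvalues of $R'(\lambda)$ have modulus one.

Choose $m$ with $2^m>D$. Let $w(\mathbf{a})$ be the word that defines $W(\mathbf{a})$, and let $\underline{\mathbf{a}}=(\mathbf{a}_1,\dots,\mathbf{a}_m)$. Write the characteristic polynomial of $R'(w(\mathbf{a}_1)\lambda^N\cdots w(\mathbf{a}_m)\lambda^N)$ as
\[
z^D+\sum_{j=1}^Dc_j(\underline{\mathbf{a}},N)z^{D-j}.
\]
The Jordan decomposition of $R'(\lambda)$ shows that
\[
c_j(\underline{\mathbf{a}},N)=\sum_{u,l}c_{j,u,l}(\underline{\mathbf{a}})\,u^NN^l,
\]
where the sum is finite, $|u|=1$, and the $c_{j,u,l}$ are exponential polynomials.

Fix $\epsilon\in\{+,-\}^m$ and $\underline{\mathbf{a}}\in\prod_i\Omega_{\epsilon_i}$. By Propositions \ref{prop:volume} and \ref{prop:kink}, the spectral radius of our matrix is asymptotic to $\Lambda_\epsilon(\underline{\mathbf{a}})N^\delta$, where
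\[
\delta=2kdm,\qquad\Lambda_\epsilon(\underline{\mathbf{a}})=\prod_{i=1}^m\left(\frac{\deg_L(Y)}{d!}P_{\epsilon_i}(\mathbf{a}_i)\right)^{2k}.
\]
Therefore $c_j(\underline{\mathbf{a}},N)=O(N^{j\delta})$. A nontrivial linear combination of the sequences $u^N$ does not tend to zero, so $c_{j,u,l}(\underline{\mathbf{a}})=0$ for $l>j\delta$. Now substitute the spectral radius into the characteristic polynomial, divide by $N^{D\delta}$, and let $N\to+\infty$ along a sequence on which $u^N\to1$ for all $u$. We obtain
\[
Q(\underline{\mathbf{a}},\Lambda_\epsilon(\underline{\mathbf{a}}))=0,\qquad\text{where}\quad Q(\underline{\mathbf{a}},z)=z^D+\sum_{j,u}c_{j,u,j\delta}(\underline{\mathbf{a}})z^{D-j}.
\]
Notice that $Q$ does not depend on $\epsilon$.

The function $Q(\underline{\mathbf{a}},\Lambda_\epsilon(\underline{\mathbf{a}}))$ is an exponential polynomial that vanishes on a large set, so it vanishes for all $\underline{\mathbf{a}}$. The $2^m$ polynomials $\Lambda_\epsilon$ are pairwise distinct, because $P_+/P_-$ is not constant. At an integer point where they take distinct values, we get $2^m>D$ roots of a monic polynomial of degree $D$. This is a contradiction.
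\end{proof}

\section{Kernels with fibres of excess dimension}

We return to an arbitrary $X$. For an equivalence $\Phi:D^b(X')\to D^b(X)$, let $\Gamma_\Phi\subset X'\times X$ be the support of its kernel. Then
\[
(x,y)\in\Gamma_\Phi\iff y\in\supp\Phi\OO_x\iff x\in\supp\Phi^{-1}\OO_y.
\]
The idea of studying an equivalence through this support is taken from Kawamata \cite{Kaw}. We will use the following standard facts.
\begin{itemize}
\item[(S1)] If $\Phi\OO_x$ has zero dimensional support, then it is a shift of a skyscraper sheaf. An autoequivalence with this property for all $x$ is standard. See \cite[Lemma 4.5, Corollary 5.23]{Huy}.
\item[(S2)] If $\Phi$ sends one skyscraper sheaf to a shift of a skyscraper sheaf, then it does so on a dense open set, where it induces a birational map. See \cite[Corollary 6.14]{Huy}. We then call $\Phi$ {\it birational}. Such equivalences are closed under composition and inverse.
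\item[(S3)] $K_X$ has degree zero on every curve in $\supp\Phi\OO_x$. See \cite[Lemma 6.7]{Huy}.
\end{itemize}

\begin{lem}\label{lem:square}
Let $L'$ be very ample on $X'$ and set $\Theta_b=\Phi\circ L'^{\,b}\circ\Phi^{-1}$. If $Z\subset\supp\Phi\OO_x$ is an irreducible subvariety, then $Z\times Z\subset\Gamma_{\Theta_b}$ for some $0\leq b\leq\dim X'$.
\end{lem}

\begin{proof}
For $z,z'\in Z$ the object $F=(\Phi^{-1}\OO_{z'})^\vee\otimes\Phi^{-1}\OO_z$ is nonzero, as both factors have $x$ in their support. Hence $(\OO_{z'},\Theta_b\OO_z)=|F\otimes L'^{\,b}|$ is nonzero for some $0\leq b\leq\dim X'$. Thus finitely many closed sets $\Gamma_{\Theta_b}$ cover the irreducible variety $Z\times Z$, and one of them contains it.
\end{proof}

\begin{thm}\label{thm:excess}
Let $\mcr{G}\subset\Aut D^b(X)$ be a subgroup containing $L$, and set
\[
e=\max\{\dim\supp\Phi\OO_x:\Phi\in\mcr{G},\ x\in X\}.
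\]
Assume that for every $\Phi\in\mcr{G}$ there is a point $x$ with $\dim\supp\Phi\OO_x<e$. Then there is $\Theta\in\mcr{G}$ such that, for $N\gg0$, the functor $\Psi_N=\Theta^{-1}L^N\Theta L^N$ satisfies
\[
h_0(\Psi_N)\geq2e\log N-C,\qquad\log\rho(\Psi_N^H)\leq(2e-2)\log N+C.
\]
\end{thm}

\begin{proof}
By Lemma \ref{lem:square} we can choose $\Theta\in\mcr{G}$ such that $\Gamma_\Theta$ contains a product of two irreducible subvarieties of dimension $e$. The fibres of the first projection $\Gamma_\Theta\to X$ have dimension at most $e$. By the assumption and semicontinuity, the general fibre has dimension less than $e$. Thus $\dim\Gamma_{\Theta^{-1}}=\dim\Gamma_\Theta\leq d+e-1$, and the second inequality follows from Lemma \ref{lem:numerical}. We prove the first one in three steps.

\smallskip
{\it Step 1: a norm adapted to $\mcr{G}$.}
Let $\mcr{A}$ be the class of objects $E$ such that $\dim\supp\Phi E\leq e$ for all $\Phi\in\mcr{G}$. It contains the skyscraper sheaves, and it is preserved by $\mcr{G}$ and by finite direct sums. For $E\in\mcr{A}$ set
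\[
\|E\|=\sup_{0\neq A\in\mcr{A}}\frac{(A,E)}{s(A^\vee)}.
\]
By Lemma \ref{lem:size} we have $\|E\|\leq Cs(E)$ and $\|\Theta^{\pm1}E\|\leq C\|E\|$. For $A\in\mcr{A}$ we also have $s(A^\vee\otimes E)=(A\otimes G^\vee,E)\leq Cs(A^\vee)\|E\|$. Hence Lemma \ref{lem:RR} gives
\begin{equation}\label{eq:pairing}
\left|(A,E\otimes L^N)-\binom{N+e}{e}\mu_e(A^\vee\otimes E)\right|\leq CN^{e-1}s(A^\vee)\|E\|.
\end{equation}

From now on $Z$ and $Z'$ denote irreducible subvarieties of dimension $e$. Let $\beta_Z(E)$ be the total dimension of the derived fibre of $E$ at $\eta_Z$. It equals $(\OO_z,E)$ for general $z\in Z$, so $\beta_Z(E)\leq C\|E\|$. It is nonzero exactly when $Z\subset\supp E$, which happens for finitely many $Z$. Set $\beta(E)=\max_Z\beta_Z(E)$. We claim that
\begin{equation}\label{eq:local}
\mu_e(A^\vee\otimes E)\leq Cs(A^\vee)\beta(E),\qquad\mu_e(A^\vee\otimes E)\geq2^{-d}\beta_Z(E)\quad\text{if }Z\subset\supp A.
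\end{equation}

To see this, work over the regular local ring at $\eta_Z$, and let $\len$ denote the total length of cohomology. The minimal free model of $E$ has total rank $\beta_Z(E)$, so $\len(A^\vee\otimes E)\leq\beta_Z(E)\len(A^\vee)$. Together with $\mu_e(A^\vee)\leq Cs(A^\vee)$, this gives the upper bound. The residue field $\mb{C}(Z)$ has a Koszul resolution of total rank at most $2^d$, so
\[
2^d\len(A^\vee\otimes E)\geq\len(A^\vee\otimes E\otimes\mb{C}(Z))=\beta_Z(A)\beta_Z(E).
\]
This gives the lower bound.

\smallskip
{\it Step 2: one iteration.}
Consider the pairs $(Z,Z')$ with $Z\times Z'\subset\Gamma_\Theta$. Let $\mcr{Z}_+$ be the set of their first members and $\mcr{Z}_-$ the set of their second members. Both sets are nonempty, and replacing $\Theta$ by $\Theta^{-1}$ exchanges them. Put $\beta_\pm(E)=\max_{Z\in\mcr{Z}_\pm}\beta_Z(E)$ and $c=2^{-d}/e!$. We claim that for $E\in\mcr{A}$ and $E'=\Theta^{\pm1}(E\otimes L^N)$ we have
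\begin{align}
\beta_\mp(E')&\geq cN^e\beta_\pm(E)-CN^{e-1}\|E\|,\label{eq:a}\\
\beta_{Z'}(E')&\leq CN^{e-1}\|E\|\qquad\text{if }Z'\notin\mcr{Z}_\mp,\label{eq:b}\\
\|E'\|&\leq CN^e\beta(E)+CN^{e-1}\|E\|.\label{eq:c}
\end{align}
By symmetry it is enough to treat the upper signs. For a point $z'$ set $A_{z'}=\Theta^{-1}\OO_{z'}\in\mcr{A}$. Then $s(A_{z'}^\vee)\leq C$, and $\beta_{Z'}(E')=(A_{z'},E\otimes L^N)$ if $z'$ is general in $Z'$.

For \eqref{eq:a}, choose $Z\in\mcr{Z}_+$ with $\beta_Z(E)=\beta_+(E)$, and choose $Z'$ with $Z\times Z'\subset\Gamma_\Theta$. Then $Z\subset\supp A_{z'}$ for all $z'\in Z'$, so we can apply \eqref{eq:pairing} and the lower bound in \eqref{eq:local}.

For \eqref{eq:b}, let $Z$ be one of the finitely many $e$-dimensional components of $\supp E$. The points $z'\in Z'$ with $Z\subset\supp A_{z'}$ form a closed subset, which is proper because $Z'\notin\mcr{Z}_-$. Hence $\mu_e(A_{z'}^\vee\otimes E)=0$ for general $z'\in Z'$, and we apply \eqref{eq:pairing}.

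Finally, \eqref{eq:c} follows from $\|E'\|\leq C\|E\otimes L^N\|$, from \eqref{eq:pairing}, and from the upper bound in \eqref{eq:local}.

\smallskip
{\it Step 3: invariant cones.}
Fix one constant $C$ for \eqref{eq:a}--\eqref{eq:c}. Let $E_0=A_{z'}$, where $z'$ lies on a member of $\mcr{Z}_-$, so that $\beta_+(E_0)>0$. Set
\[
\mcr{C}_\pm=\{E\in\mcr{A}:\ \beta_\pm(E)>0,\ \beta(E)\leq M_1\beta_\pm(E),\ \|E\|\leq M_2\beta_\pm(E)\},
\]
where we choose first $M_1\geq1$ and then $M_2\geq4CM_1/c$ so large that $E_0\in\mcr{C}_+$. Let $N\geq\max\{M_2,2CM_2/c\}$ and $E\in\mcr{C}_\pm$. Then \eqref{eq:a} gives
\[
\beta_\mp(E')\geq\tfrac{c}{2}N^e\beta_\pm(E).
\]
Next, \eqref{eq:b} gives $\beta(E')=\beta_\mp(E')$, and \eqref{eq:c} gives
\[
\|E'\|\leq2CM_1N^e\beta_\pm(E)\leq M_2\beta_\mp(E').
\]
Thus $E'\in\mcr{C}_\mp$. By induction $\beta_+(\Psi_N^nE_0)\geq(cN^e/2)^{2n}$ for all $n$. Since $\beta_+$ is bounded by a constant multiple of $s$, the first inequality of the theorem follows from \eqref{eq:entropy}.
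\end{proof}

When the assumption of Theorem \ref{thm:excess} fails, the supports of the objects $\Phi\OO_x$ give rise to a fibration.

\begin{prop}\label{prop:leaves}
Let $\mcr{G}$ be a subgroup containing $L$, and define $e$ as in Theorem \ref{thm:excess}. Assume that $e\geq1$ and that some $\Phi\in\mcr{G}$ satisfies $\dim\supp\Phi\OO_x=e$ for all $x$. Then $X$ has a $K$-trivial fibration of relative dimension $e$.
\end{prop}

\begin{proof}
Call an irreducible subvariety of dimension $e$ a {\it leaf} if it is contained in $\supp\Phi\OO_x$ for some $x$.

We first show that a leaf $Z\subset\supp\Phi\OO_x$ meets only finitely many leaves. Let $Z'$ be a leaf and let $z\in Z\cap Z'$. By Lemma \ref{lem:square}, with $L'=L$, we have $Z'\times Z'\subset\Gamma_{\Theta_b}$ for some $0\leq b\leq d$. So for every $z'\in Z'$ the supports of $\Theta_b^{-1}\OO_{z'}$ and $\Phi\OO_x$ both contain $z$, and therefore $(\Theta_b^{-1}\OO_{z'},G\otimes\Phi\OO_x)\neq0$. Thus
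\[
Z'\subset\bigcup_{0\leq b,i\leq d}\supp\big(\Theta_bL^i\Phi\,\OO_x\big).
\]
The right hand side does not depend on $Z'$, and it has dimension at most $e$ by the definition of $e$. This proves the finiteness.

Next, let $\Gamma$ be the normalization of a component of $\Gamma_\Phi$ of dimension $d+e$. Both projections $\Gamma\to X$ have fibres of dimension at most $e$, so both are surjective and equidimensional. Let $\Gamma\to S\to X$ be the Stein factorization of the first projection. The fibres of $\Gamma\to S$ are connected and of pure dimension $e$, and the general one is irreducible. The second projection is finite on each of them. As $S$ is normal, pushing these fibres forward defines a morphism from $S$ to the Chow variety of $X$, see \cite[\S I.3]{Kol}. Let $B$ be its image. The cycles parametrized by $B$ have a fixed degree, their supports are connected unions of leaves, and the general one is supported on a single leaf. The incidence variety $\ca{U}\subset B\times X$ is the image of $\Gamma$. Hence it is irreducible, and the projection $u:\ca{U}\to X$ is surjective.

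By the first part of the proof, only finitely many of these cycles pass through a given point. So $u$ is finite. If $u$ had degree greater than one, then a general point of a general member of the family would lie on a different leaf. That member would then meet infinitely many leaves, which is impossible. Hence $u$ is finite and birational, and so it is an isomorphism.

We obtain a morphism $X\to B$ with connected fibres of dimension $e$. Passing to the Stein factorization, we may assume that $B$ is normal. By (S3), $K_X$ is numerically trivial on the fibres.
\end{proof}

\section{Counterexamples to Kikuta--Takahashi}

\subsection{Numerically trivial canonical class}

To pass from the manifolds of Section \ref{sec:twists} to quotients of their products we use equivariant kernels, as is done in \cite{Yos26a} for Hilbert schemes and Enriques manifolds.

\begin{proof}[Proof of Theorem \ref{thm:A}]
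If $X$ is strict Calabi--Yau, the claim follows from Theorem \ref{thm:nonlinear} with $k=1$.

In the other case, by \cite{Bea1} and \cite[\S3]{Bea2}, there is a finite \'etale Galois cover $q:\tilde X\to X$, with group $H$, that has the following properties. The variety $\tilde X$ is the product of an abelian variety and of simply connected strict Calabi--Yau and irreducible hyperk\"ahler manifolds $Y_i$. Every automorphism of $\tilde X$ respects this decomposition, up to permuting the $Y_i$. By assumption there is at least one $Y_i$. Write $\tilde X=Y_1\times\dots\times Y_k\times X''$, where $Y_1,\dots,Y_k$ form one $H$-orbit of factors.

Choose $L$ so that $q^*L$ is also very ample. As $H^1(\OO_{Y_i})=0$, we have $q^*L=L_1\boxtimes\dots\boxtimes L_k\boxtimes L''$. The pairs $(Y_i,L_i)$ are isomorphic to each other, because $q^*L$ is $H$-invariant. Let $T_i$ be the twist of Section \ref{sec:twists} on $Y_i$, and let $\ca{K}$ be the kernel of $\tilde T=T_1\boxtimes\dots\boxtimes T_k\boxtimes\mathrm{id}$.

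The object $\ca{K}$ is invariant under the diagonal action of $H$, and its endomorphisms are scalars. Its lowest cohomology sheaf is $I_\Delta\boxtimes\dots\boxtimes I_\Delta\boxtimes\OO_\Delta$, which is simple and has a canonical $H$-linearization. So for each $g\in H$ there is a unique isomorphism $\ca{K}\simeq(g,g)^*\ca{K}$ that induces the canonical one on this sheaf. By uniqueness, these isomorphisms form a linearization of $\ca{K}$. An equivalence with a linearized kernel induces an equivalence of equivariant derived categories that commutes with the forgetful functor, see \cite[Lemma 5]{Plo}. We thus get $\bar T\in\Aut D^b(X)$ with $q^*\bar T\simeq\tilde Tq^*$.

Let $w\in\mathsf{F}$, and set $\Phi=w(\bar T,L)$ and $\tilde\Phi=w(\tilde T,q^*L)$. The projection formula gives
\[
|q^*G\otimes\tilde\Phi^nq^*G|=|q_*\OO_{\tilde X}\otimes G\otimes\Phi^nG|.
\]
Both $q^*G$ and $q_*\OO_{\tilde X}\otimes G$ are split-generators, so $h_0(\Phi)=h_0(\tilde\Phi)$. By the K\"unneth formula, $h_0$ is additive under exterior products. On $X''$ the word $w$ acts by a power of $L''$, which has zero entropy. Hence
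\[
h_0(w(\bar T,L))=k\,h_0(w(T_1,L_1))\qquad\text{for all }w\in\mathsf{F}.
\]
A representation computing the entropy on $X$ would therefore contradict Theorem \ref{thm:nonlinear} for $Y_1$.
\end{proof}

\begin{ex}
On a smooth quintic threefold $X\subset\mb{P}^4$ there is an explicit counterexample to \eqref{eq:KT} of the kind studied in \cite{BK}. The restrictions $E_1=\ca{T}_{\mb{P}^4}|_X$ and $E_2=\Omega_{\mb{P}^4}|_X$ of the tangent and cotangent bundles are spherical, being restrictions of exceptional bundles to an anticanonical divisor. On $\mb{P}^4$ the bundle $\ca{T}\otimes\ca{T}$ has only $H^0$, of dimension $326$. The bundle $\ca{T}\otimes\ca{T}(-5)$ has only $H^2\simeq H^2(\Omega^2_{\mb{P}^4})^*=\mb{C}$. Therefore $\Hom^\bullet(E_2,E_1)=\mb{C}^{326}\oplus\mb{C}[-1]$ has dimension $327$ and Euler characteristic $325$. For $\Phi=T_{E_2}\circ T_{E_1}$, the formulas of \cite{BK} give
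\[
2\cosh h_0(\Phi)=327^2-2,\qquad2\cosh\log\rho([\Phi])=325^2-2.
\]
\end{ex}

The failure of the conjecture also persists on total spaces of families.

\begin{prop}\label{prop:fibration}
Let $\pi:X\to B$ be a flat morphism onto a smooth projective variety, of relative dimension $e\geq2$. Assume that $\omega_X$ is pulled back from $B$ and that every fibre $Y$ has $H^\bullet(\OO_Y)=\mb{C}\oplus\mb{C}[-e]$. Then the conjecture fails for $X$.
\end{prop}

\begin{proof}
Under these assumptions $\pi^*$ is a spherical functor, so the ideal of the diagonal in $X\times_BX$ is the kernel of an autoequivalence $T_\pi$, see \cite{Hor}, \cite{AL}. A smooth fibre $i:Y\hookrightarrow X$ is strict Calabi--Yau, and $T_\pi i_*\simeq i_*T$ by base change.

Consider the functors $W(\mathbf{a})$ of Proposition \ref{prop:kink} on $Y$. The ordinary rank $\varrho(\mathbf{a})$ of the kernel of $W(\mathbf{a})$ is a polynomial in $\mathbf{a}$, and $|\varrho(\mathbf{a})|\leq p(W(\mathbf{a}))$. As $P_+^2\neq P_-^2$, this inequality is strict for some $\mathbf{a}$, which we now fix. Let $W$ be the same word in $T_\pi$ and $L$, and put $v=\deg_L(Y)/e!$. Applying \eqref{eq:entropy} to the pushforward of a split-generator of $D^b(Y)$, and then Proposition \ref{prop:volume} on $Y$, we get
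\[
\exp h_0(WL^N)\geq\big(p(W(\mathbf{a}))+o(1)\big)vN^e.
\]

The kernel of $W$ is supported on $X\times_BX$, which is irreducible and generically reduced of dimension $d+e$. So the operator of Lemma \ref{lem:numerical}, with $f=e$, is a multiple of $\pi^*\pi_*$. Evaluating on a point of $Y$ shows that the multiple is $\varrho(\mathbf{a})$. The operator $\pi^*\pi_*L^H$ has the same spectral radius as $\pi_*L^H\pi^*$. The latter is multiplication by $\pi_*\mathrm{ch}(L)$ on $H^\bullet(B)$, so its spectral radius is $v$. Thus $\rho((WL^N)^H)=(|\varrho(\mathbf{a})|+o(1))vN^e$, and \eqref{eq:KT} fails for $N\gg0$.
\end{proof}

\subsection{Varieties without \texorpdfstring{$K$}{K}-trivial fibrations}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\Phi$ be the given equivalence. By (S2) the birational autoequivalences of $D^b(X)$ form a group $\mcr{G}$, which contains $L$ and the functors $\Theta_b$ of Lemma \ref{lem:square}. By (S1) some $\supp\Phi\OO_x$ contains a curve. Hence Lemma \ref{lem:square} shows that the number $e$ attached to $\mcr{G}$ is at least $1$. Every element of $\mcr{G}$ sends some skyscraper sheaf to an object with zero dimensional support, so Theorem \ref{thm:excess} applies. For $N\gg0$ the functor $\Psi_N$ violates \eqref{eq:KT}.
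\end{proof}

For pullbacks by automorphisms and for line bundles, the next lemma is proved in \cite{KT}. We include a proof that covers their compositions. Its last step is Gromov's estimate from \cite{Gro}.

\begin{lem}\label{lem:standard}
Every standard autoequivalence satisfies \eqref{eq:KT}.
\end{lem}

\begin{proof}
We may assume that $\Phi=M\otimes f^*(-)$, and we may choose $L$ so that $M\otimes L$ is globally generated. Filtering by codimension shows that $\rho=\rho([\Phi])\geq1$ is the spectral radius of $f^*$ on the ring of cycles modulo numerical equivalence. By \cite{KST} it is enough to prove $h_0(\Phi)\leq\log\rho$.

The number $|\omega_X\otimes L\otimes G\otimes\Phi^nG|$ is the sum, over $0\leq i,i'\leq d$, of the numbers $|A\otimes B^{-1}|$, where
\[
B=\bigotimes_{j=0}^{n-1}f^{j*}L,\qquad A=\omega_X\otimes L^{i+1}\otimes f^{n*}L^{i'}\otimes\bigotimes_{j=0}^{n-1}f^{j*}(M\otimes L).
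\]
The Koszul complex of $d+1$ general sections of $B$ is an exact sequence $0\to B^{-1}\to\OO_X^{d+1}\to\dots\to B^d\to0$. By Kodaira vanishing, it gives
\[
|A\otimes B^{-1}|\leq2^{d+1}\max_{0\leq k\leq d}\chi(A\otimes B^k).
\]
By Riemann--Roch, $\chi(A\otimes B^k)$ is a sum of $O(n^d)$ intersection numbers $\xi\cdot f^{j_1*}D_1\cdots f^{j_m*}D_m$. Here $m\leq d$, $0\leq j_1\leq\dots\leq j_m\leq n$, and the classes $\xi$ and $D_l$ come from a fixed finite list. Writing the product of divisors as $f^{j_1*}(D_1\cdot f^{(j_2-j_1)*}(D_2\cdots))$, we see that each term is $O((\rho+\varepsilon)^n)$ for every $\varepsilon>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
If all autoequivalences are standard, then the conjecture holds by Lemma \ref{lem:standard}. Otherwise take $\mcr{G}=\Aut D^b(X)$. By (S1) we have $e\geq1$. Since $X$ has no $K$-trivial fibration, Proposition \ref{prop:leaves} shows that the assumption of Theorem \ref{thm:excess} is satisfied. Hence the conjecture fails.
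\end{proof}

\subsection{Spherical objects and Picard number one}

\begin{proof}[Proof of Corollary \ref{cor:D}]
(1) Let $S$ be spherical. Assume first that $\supp S\neq X$. Then $T_S$ fixes the skyscraper sheaves away from $\supp S$. If $T_S$ were standard, it would therefore preserve the standard t-structure, which contradicts $T_SS\simeq S[1-d]$. By (S1), Theorem \ref{thm:B} applies.

Assume now that $\supp S=X$. If $\rk S=0$, then the kernel of $T_S$ has rank zero, while $p(T_S)=r(S)^2\geq1$. By Lemma \ref{lem:numerical} we have $\rho([T_SL^N])=O(N^{d-1})$, whereas $\exp h_0(T_SL^N)$ grows like $N^d$ by Proposition \ref{prop:volume}. So the conjecture fails.

Finally, let $\rk S\neq0$. Taking determinants in $S\otimes\omega_X\simeq S$ shows that $\omega_X$ is torsion. By Theorem \ref{thm:A} we may assume that $X$ is an \'etale quotient of an abelian variety, so that $\chi(\OO_X)=0$. The trace splits $H^\bullet(\OO_X)$ off $\Hom^\bullet(S,S)=\mb{C}\oplus\mb{C}[-d]$, and $\chi(\OO_X)=0$ forces these two spaces to be equal. Then the torsion line bundle $\omega_X$ has a nonzero section, so it is trivial. Thus $X$ is strict Calabi--Yau, and Theorem \ref{thm:A} applies in this case too.

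(2) If $\pm K_X$ is ample, then the conjecture holds by \cite{KT}. An abelian variety of Picard number one is simple, so the conjecture holds for it by \cite{Yoshioka}. In the remaining case $K_X$ is numerically trivial and $X$ is not an abelian variety. By Theorem \ref{thm:A}, it is enough to show that $X$ is not an \'etale quotient of an abelian variety.

Suppose that $X=A/H$, where $H\neq1$ acts freely and contains no nontrivial translations. By Lutowski's theorem \cite{Lut}, the $H$-module $H_1(A,\mb{Q})$ has at least two non-isomorphic irreducible summands. A multiple of a suitable central idempotent of $\mb{Q}[H]$ therefore defines an endomorphism $u\neq0$ of $A$ that has positive dimensional kernel and commutes with the linear parts of the elements of $H$. If $\ell$ is an $H$-invariant ample class, then $u^*\ell$ is $H$-invariant and not proportional to $\ell$. So $X$ has Picard number at least two, a contradiction.
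\end{proof}

\begin{thebibliography}{DHKK14}

\bibitem[AL16]{AL} R.~Anno and T.~Logvinenko, {\it Orthogonally spherical objects and spherical fibrations}, Adv. Math. 286 (2016).

\bibitem[BK23]{BK} F.~Barbacovi and J.~Kim, {\it Entropy of the composition of two spherical twists}, Osaka J. Math. 60 (2023).

\bibitem[Bea83a]{Bea1} A.~Beauville, {\it Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983).

\bibitem[Bea83b]{Bea2} A.~Beauville, {\it Some remarks on K\"ahler manifolds with $c_1=0$}, in Classification of algebraic and analytic manifolds, Progr. Math. 39, Birkh\"auser, 1983.

\bibitem[Bri02]{Bri} T.~Bridgeland, {\it Flops and derived categories}, Invent. Math. 147 (2002).

\bibitem[DHKK14]{DHKK} G.~Dimitrov, F.~Haiden, L.~Katzarkov and M.~Kontsevich, {\it Dynamical systems and categories}, Contemp. Math. 621 (2014).

\bibitem[Fan18]{Fan18} Y.-W.~Fan, {\it Entropy of an autoequivalence on Calabi--Yau manifolds}, Math. Res. Lett. 25 (2018).

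\bibitem[Fan26]{Fan26} Y.-W.~Fan, {\it Categorical dynamics of abelian varieties}, arXiv:2610.02807.

\bibitem[Gro03]{Gro} M.~Gromov, {\it On the entropy of holomorphic maps}, Enseign. Math. 49 (2003).

\bibitem[Hor05]{Hor} R.~P.~Horja, {\it Derived category automorphisms from mirror symmetry}, Duke Math. J. 127 (2005).

\bibitem[Huy06]{Huy} D.~Huybrechts, {\it Fourier--Mukai transforms in algebraic geometry}, Oxford University Press, 2006.

\bibitem[HT06]{HT} D.~Huybrechts and R.~Thomas, {\it $\mb{P}$-objects and autoequivalences of derived categories}, Math. Res. Lett. 13 (2006).

\bibitem[Kaw02]{Kaw} Y.~Kawamata, {\it $D$-equivalence and $K$-equivalence}, J. Differential Geom. 61 (2002).

\bibitem[Kik17]{Kik} K.~Kikuta, {\it On entropy for autoequivalences of the derived category of curves}, Adv. Math. 308 (2017).

\bibitem[KST20]{KST} K.~Kikuta, Y.~Shiraishi and A.~Takahashi, {\it A note on entropy of auto-equivalences: lower bound and the case of orbifold projective lines}, Nagoya Math. J. 238 (2020).

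\bibitem[KT19]{KT} K.~Kikuta and A.~Takahashi, {\it On the categorical entropy and the topological entropy}, Int. Math. Res. Not. (2019).

\bibitem[Kol96]{Kol} J.~Koll\'ar, {\it Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Lut18]{Lut} R.~Lutowski, {\it Flat manifolds with homogeneous holonomy representation}, arXiv:1803.07177.

\bibitem[Mat21]{Mat} D.~Mattei, {\it Categorical vs topological entropy of autoequivalences of surfaces}, Mosc. Math. J. 21 (2021).

\bibitem[Orl09]{Orl} D.~Orlov, {\it Remarks on generators and dimensions of triangulated categories}, Mosc. Math. J. 9 (2009).

\bibitem[Ouc20]{Ouc} G.~Ouchi, {\it On entropy of spherical twists}, Proc. Amer. Math. Soc. 148 (2020).

\bibitem[Plo07]{Plo} D.~Ploog, {\it Equivariant autoequivalences for finite group actions}, Adv. Math. 216 (2007).

\bibitem[ST01]{ST} P.~Seidel and R.~Thomas, {\it Braid group actions on derived categories of coherent sheaves}, Duke Math. J. 108 (2001).

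\bibitem[Yos25]{Yos25} T.~Yoshida, {\it A note on categorical entropy of bielliptic surfaces and Enriques surfaces}, arXiv:2507.03890.

\bibitem[Yos26a]{Yos26a} T.~Yoshida, {\it Categorical entropies of Hilbert schemes of points on surfaces and hyperk\"ahler manifolds}, arXiv:2601.13526.

\bibitem[Yos26b]{Yos26b} T.~Yoshida, {\it Orbits in stability manifolds and categorical entropy: applications to varieties with finite Albanese morphisms}, arXiv:2609.27377.

\bibitem[Yka20]{Yoshioka} K.~Yoshioka, {\it Categorical entropy for Fourier--Mukai transforms on generic abelian surfaces}, J. Algebra 556 (2020).

\end{thebibliography}

\end{document}
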